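\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sG}{{\mathscr G}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\sEnd}{{\mathscr E}nd}

\begin{document}
\title[integrality]{Integrality over local fields without the integrality hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
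\maketitle

The theorem of Deligne and Esnault (\cite{DE}, Theorem 0.2) applies to $\ell$-adic sheaves over a local field which are integral at every closed point. We show in this note that for an indecomposable sheaf this hypothesis always holds after a constant twist, and we find the optimal twist when the sheaf is smooth. We also extend the theorem, with coefficients and with sharp bounds in all degrees, to singular rigid analytic spaces in any characteristic.\\

Throughout, $K$ is a local field with ring of integers $R$, uniformizer $\pi$, and residue field $k$ of characteristic $p\ne\ell$ and cardinality $q$. We write $\bar R$ for the ring of integers of $\bar K$, and $\Phi$ for a lifting of the geometric Frobenius. A \emph{space} $V$ is a scheme of finite type over $K$, or a quasi-compact quasi-separated rigid space over $K$. Its \emph{points} are the closed, resp.\ classical, points, and $\bar V$ is its base change to $\bar K$, resp.\ to the completion of $\bar K$.

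On a scheme, $\ell$-adic sheaves are the constructible $\Ql$-sheaves of \cite{WeII}, (1.1). Such a sheaf $\sC$ is given by a projective system $\sC_O=(\sC_m)$ of sheaves of $O/\ell^m$-modules, with $O$ the ring of integers of a finite extension of $\Q_\ell$. On a rigid space we take the projective systems which, on each member ${\rm Sp}\,A$ of some finite affinoid covering, come from a constructible $O$-sheaf on $\Spec A$. A sheaf is \emph{smooth} if the $\sC_m$ can be chosen locally free. A \emph{constant twist} is the tensor product with an unramified character of $\Gal(\bar K/K)$.

Let $\Lambda$ be the quotient of $\Ql^\times$ by the roots of unity. It is uniquely divisible. Consider an $\ell$-adic representation of the Galois group of a finite extension of $K$ of residue degree $f$. Its \emph{spectrum} is the family, with multiplicities, of the $f$-th roots in $\Lambda$ of the eigenvalues of a lifting of the geometric Frobenius. It is independent of the lifting (\cite{WeII}, (1.7.4)) and is unchanged by restriction to an open subgroup. We use the same word over finite extensions of $k$, and at places of function fields over $k$. The spectrum of $\sC$ at a point $v$ is written $\sigma(\sC,v)$ or $\sigma(v)$. Fix a set $T$ of prime numbers.

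\begin{defn}\label{defn:level}
Let $s\in\Q$ and $t\in\Q\cup\{\infty\}$. A class $\alpha\in\Lambda$ has \emph{level} $[s,t]$ if $q^{-s}\alpha$ and, for $t$ finite, $q^t\alpha^{-1}$ are integral over $\Z[T^{-1}]$. A representation or a sheaf has level $[s,t]$ if all elements of its spectra do. A \emph{Weil class} is the class of an algebraic number which is a unit at the finite places prime to $p$, and whose complex conjugates all have the same absolute value $q^{w/2}$, with $w\in\Q$.
\end{defn}

So level $[0,\infty]$ is $T$-integrality in the sense of \cite{DE}. The Weil classes form a divisible subgroup $\Omega\subset\Lambda$ containing $q$. Given a valuation $\nu$ of $\bar\Q\subset\Ql$ with $\nu(q)=1$, the Newton polygon of a family $\sigma$ of $r$ Weil classes is the function $\Pi_\sigma$ whose value at $a\in\{0,\dots,r\}$ is the sum of the $a$ smallest of the slopes $\nu(\alpha)$, $\alpha\in\sigma$.

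\begin{thm}\label{thm:main}
Let $V$ be a space of dimension $n$, and let $\sC$ be an $\ell$-adic sheaf on $V$.
\begin{itemize}
\item[(i)] If $\sC$ has level $[s,t]$, then $H^i(\bar V,\sC)$ and, for $V$ separated, $H^i_c(\bar V,\sC)$ have level
$$[\,s+\max(0,i-n),\ t+\min(i,n)\,].$$
\item[(ii)] Assume that $V$ is connected and that $\sC$ is smooth, indecomposable, of rank $r$. Then the geometric mean $\delta\in\Lambda$ of $\sigma(v)$ does not depend on the point $v$. For all $v$ and all $\alpha\in\sigma(v)$, the ratio $\alpha/\delta$ is a Weil class, and
$$q^{\frac{r-1}2}\,\alpha/\delta\quad\text{and}\quad q^{\frac{r-1}2}\,\delta/\alpha$$
are integral over $\Z$. More precisely, for every $\nu$, consecutive slopes of the lower convex envelope of the Newton polygons of all the $\sigma(v)/\delta$ differ by at most $1$.
\item[(iii)] Without any assumption, $\sC$ is a finite direct sum of constant twists of sheaves whose spectra consist of Weil classes integral over $\Z$. In particular, if $p\in T$, an indecomposable sheaf is $T$-integral as soon as one eigenvalue at one point is integral over $\Z[T^{-1}]$.
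\end{itemize}
\end{thm}

For schemes, (i) is due to Deligne and Esnault \cite{DE} and to Zheng \cite{Zh}. For rigid spaces, after work of Mieda \cite{Mi} and of Hansen and Zavyalov \cite{HZ}, Lu and Zheng treated constant coefficients when $K$ has characteristic $0$ or $V$ is smooth (\cite{LZ}, Theorem 1.1 and Remark 1.2). They also treat intersection cohomology, which we do not consider. For $H^i$ of a singular space they obtain the level $[0,i]$, and they conjecture the bounds of (i) for $i>n$. The recent preprint of Wu \cite{Wu}, which we know only in part, also deals with slopes of rigid spaces over $p$-adic fields. We therefore claim no priority for that conjecture. Our contribution in (i) is to allow coefficients, and singularities in characteristic $p$.

We know of no earlier form of (ii) or (iii) over a local field. Over a finite field, (ii) for smooth varieties and (iii) are results of L.~Lafforgue \cite{La}, V.~Lafforgue \cite{VLa}, Drinfeld \cite{Dr}, and Drinfeld and Kedlaya \cite{DK}. They answer conjectures of \cite{WeII}, (1.2.9), (1.2.10), and we rely on them. The difficulty over $K$ is that an indecomposable sheaf gives rise to decomposable sheaves on the components of a bad reduction. We overcome it by gluing projectors. The results of Liu and Zhu \cite{LiZ} and of Petrov \cite{Pe} on the de Rham property are of a similar nature for $\ell=p$.

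We shall use (i) over the finite field $k$. If $\sG$ has level $[s,t]$ on a $k$-scheme $Y$ of finite type, and has support of dimension $\le d$, then
\begin{equation}\label{eq:finite}
H^b_c(\bar Y,\sG),\ H^b(\bar Y,\sG)\ \text{ have level }\ [s+\max(0,b-d),\,t+\min(b,d)].
\end{equation}
See \cite{DeInt}, 5.2.2 and 5.4 for $H_c$, and \cite{Zh}, Th\'eor\`eme 2.5, with the variants of \S\S5, 6, for $H$.

We also recall that when inertia acts unipotently on a representation, its logarithm maps the generalized eigenspaces of class $\alpha$ to those of class $\alpha/q$. Hence each element $\alpha$ of the spectrum can be written
\begin{equation}\label{eq:N}
\alpha=q^{c}\beta=q^{-c'}\gamma,\qquad c,c'\in\Z_{\ge0},
\end{equation}
with $\beta$ in the spectrum of the invariants and $\gamma$ in that of the coinvariants.

\medskip

The three parts rest on the same local description. A \emph{pair} $(X,U)$ is a scheme $X$ of finite type over a ring of restricted power series $R\{\xi_1,\dots,\xi_N\}$, with an open subscheme $j:U\hookrightarrow X$ contained in $X_K$. The scheme $X$ is excellent (\cite{KS}), and $X_k$ is of finite type over $k$. By Gabber's finiteness theorem (\cite{ILO}, XIII), $Rj_*$ preserves constructibility. The cohomology groups with coefficients in $\sC_m$ met below are finite, so exact sequences and spectral sequences pass to the limit over $m$.

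An \emph{arc} of $(X,U)$ is an $R$-morphism $\Spec\bar R\to X$, defined over the integers of a finite extension of $K$, whose generic point lies in $U$. Its \emph{centre} is the image of the closed point, which is a closed point of $X_k$. If $X$ is proper over $R\{\xi\}$, every $\bar K$-point of $U$ extends to an arc. A scheme of finite type over $X$ is made into a pair by pulling back $U$. Arcs lift along proper surjections and open coverings.

Let $\sL$ be a smooth sheaf on $U$. We call the pair \emph{good} for $\sL$ if $X$ is affine, regular and connected, $X\setminus U$ is a strict normal crossing divisor with principal components, and $\sL_O/\ell^2$ is constant. If $U$ is dense in $X$, there are a proper surjection $X'\to X$, a finite open covering $X'=\bigcup X'_\lambda$, and factorizations
\begin{equation}\label{eq:cover}
X'_\lambda\to X_\lambda\to X\qquad\text{with $X_\lambda$ good for $\sL$.}
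\end{equation}
Indeed, normalizing the components of $X$ in a covering of $U$ which trivializes $\sL_O/\ell^2$, we may assume that this sheaf is constant and $X$ is integral. By Gabber's uniformization theorem (\cite{ILO}, VII, 1.1), $X$ has a covering for the alteration topology by regular schemes on which the inverse image of $X\setminus U$ is the support of a strict normal crossing divisor. Such a covering is refined by an open covering of a scheme proper and surjective over $X$ (\cite{ILO}, II, 3.2.1). It remains to shrink the open sets.

Let $(X,U)$ be good and $y\in X_k$ be a closed point. Let $x_1,\dots,x_c$ be the equations of the components of $X\setminus U$ through $y$, and $U_y$ be the inverse image of $U$ in the henselization of $X$ at $y$. We argue as \cite{DE} does for curves. The monodromy is a pro-$\ell$ group. By Abhyankar's lemma, $\sL|U_y$ is thus a representation $M_y$ of
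$$\Gamma_y=\Z_\ell(1)^c\rtimes\Gal(\bar k/k(y)),$$
the Galois group of the covering obtained by adjoining the $\ell$-power roots of the $x_a$ to the strict henselization. The subgroup $\Z_\ell(1)^c$ acts quasi-unipotently (\cite{ST}, Appendix) and trivially modulo $\ell^2$, hence unipotently. So
\begin{equation}\label{eq:local}
M_y\ \text{ is an iterated extension of characters of }\ \Gal(\bar k/k(y)).
\end{equation}
Let $\sigma(y)$ be the union of the spectra of these characters. An arc $v$ with centre $y$ factors through the henselization, whence $\sigma(\sL,v)=\sigma(y)$.

Such an arc exists. Complete the $x_a$ to a regular system of parameters $x_1,\dots,x_d$, and divide $\mathscr O_{X,y}$ by $x_2-x_1,\dots,x_c-x_1,x_{c+1},\dots,x_d$. One gets a discrete valuation ring with finite residue field in which $x_1\cdots x_c$ and $\pi$ are nonzero. Its completion is finite over $R$.

\begin{lem}\label{lem:j}
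Let $(X,X_K)$ be a pair, $S\subset X_k$ be closed, and $\sC$ be an $\ell$-adic sheaf on $X_K$ which has level $[s,t]$ at every arc. Then $H^a(\bar S,Rj_*\sC)$ has level $[s,t+a]$.
\end{lem}

\begin{proof}
We argue by induction on $a$, for all $(X,S,\sC)$ at once, starting from $a<0$. For $X_1$ of finite type over $X$, write $E^a(X_1)$ for the group formed with the inverse images of $S$ and $\sC$. By d\'evissage we may assume $\sC=u_!\sL$, with $u:U\hookrightarrow X_K$ locally closed and $\sL$ smooth. We replace $X$ by the closure of $U$.

If $X_1\to X$ is a proper surjection or an open covering, cohomological descent, together with proper base change in the first case, gives a spectral sequence
$$E_1^{e,b}=E^b(X_1\times_X\dots\times_XX_1)\Rightarrow E^{e+b}(X)\qquad(e+1\text{ factors}).$$
The kernel of $E^a(X)\to E^a(X_1)$ is built from subquotients of terms with $b<a$, so it has level $[s,t+a]$ by induction. Applying this twice to \eqref{eq:cover}, we get the same bound for the kernel of $E^a(X)\to\bigoplus E^a(X'_\lambda)$. That kernel contains the kernel of $E^a(X)\to\bigoplus E^a(X_\lambda)$. So we may assume that $(X,U)$ is good for $\sL$.

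By \eqref{eq:finite} and the hypercohomology spectral sequence, it now suffices to show that $(R^bj_*u_!\sL)_{\bar y}$ has level $[s,t+b]$ for all $b$ and all closed points $y\in X_k$. Resolve $u_!\Ql$ on $X_K$ by the constant sheaves on $X_K$ and on the intersections of the horizontal components of $X\setminus U$. Each intersection is regular, and $X_k$ cuts on it the support of a strict normal crossing divisor. By absolute purity (\cite{ILO}, XVI), the stalk of $R^ej_*$ of each of these constant sheaves is a sum of copies of $\Ql(-e)$. Using \eqref{eq:local}, we find that the spectrum of $(R^bj_*u_!\sL)_{\bar y}$ consists of classes $q^e\alpha$ with $0\le e\le b$ and $\alpha\in\sigma(y)$. As $\sigma(y)$ is the spectrum at an arc, it has level $[s,t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Only the rigid case has to be treated. As in \cite{HZ} and \cite{LZ}, we pass to nearby cycles. By Raynaud's theory, $V$ is the generic fibre of a flat formal $R$-scheme, separated if $V$ is, which is covered by finitely many ${\rm Spf}\,B$ such that $\sC$ comes from $\Spec B_K$. Its special fibre $Y$ has dimension $\le n$.

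The nearby cycle sheaves $\psi^a$ of $\sC$ on $\bar Y$ are constructible, in any characteristic. This is a theorem of Berkovich \cite{Be}, also based on Gabber's work. Through $\Phi$ we regard them as $\ell$-adic sheaves on $Y$. There are equivariant spectral sequences
\begin{equation}\label{eq:ss}
H^b(\bar Y,\psi^a)\Rightarrow H^{a+b}(\bar V,\sC),\qquad H^b_c(\bar Y,\psi^a)\Rightarrow H^{a+b}_c(\bar V,\sC).
\end{equation}
The first is Leray's. The second, for $V$ separated, expresses that nearby cycles commute with direct images with proper support (\cite{GW}, \S7).

Put $X=\Spec B$, and let $j:X_K\hookrightarrow X$. By Huber's comparison theorem (\cite{Hu}, 3.5.13), applied over the finite extensions of $K$, the stalk of $\psi^a$ at a geometric point $\bar z$ of $X_k$ is $H^a(X_{(\bar z)}\otimes_{R^{nr}}\bar K,\sC)$, where $X_{(\bar z)}$ is the strict henselization. If $I$ is the inertia group of $K$, the Hochschild--Serre spectral sequence gives
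\begin{equation}\label{eq:HS}
0\to(\psi^{a-1}_{\bar z})_I(-1)\to(R^aj_*\sC)_{\bar z}\to(\psi^a_{\bar z})^I\to0,
\end{equation}
and likewise for each $\sC_m$. We are free to replace $K$ here by a finite extension, as this does not change $\psi^a$ on $\bar Y$.

We claim that $\psi^a$ has level $[s,t+a]$. Let $z$ be closed. By Grothendieck's monodromy theorem we may assume that $I$ acts unipotently on $\psi^a_{\bar z}$. Apply Lemma \ref{lem:j} with $S=\{z\}$ in degrees $a$ and $a+1$. By \eqref{eq:HS}, the invariants of $\psi^a_{\bar z}$ have level $[s,t+a]$ and its coinvariants have level $[s-1,t+a]$. The claim follows from \eqref{eq:N}.

We claim next that the support of $\psi^a$ has dimension $\le n-a$. It is enough to see this for the sheaves $\sC_m$. If the closure of $z$ has dimension $d$, then $\dim X_{(\bar z)}\le n+1-d$. By Gabber's affine Lefschetz theorem (\cite{ILO}, XV), the $\ell$-cohomological dimension of an affine open subset of an excellent strictly local scheme is at most the dimension of that scheme. So $(R^bj_*\sC_m)_{\bar z}=0$ for $b>n+1-d$, over every finite extension of $K$. If $\psi^a_{\bar z}\ne0$, extend $K$ so that $I$ acts trivially on this finite group. Then $(R^{a+1}j_*\sC_m)_{\bar z}\ne0$ by \eqref{eq:HS}, whence $d\le n-a$.

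By the two claims and \eqref{eq:finite}, the terms of \eqref{eq:ss} with $a+b=i$ have level
$$[\,s+\max(0,b-n+a),\ t+a+\min(b,n-a)\,],$$
which is the one asserted.
\end{proof}

We turn to (ii). With a view to (iii), we now also allow $V$ to be a scheme of finite type over an affinoid algebra. Let $\sC$ be smooth on $V$. Cover $V$ by finitely many affine, resp.\ affinoid, open subsets. Each of them gives a pair $(X,U)$ with $U$ dense and $X$ proper over some $R\{\xi\}$. For an affine $U$ we take a projective closure. For an affinoid ${\rm Sp}\,B_K$, with $B$ flat, we take $X=\Spec B$ and $U=X_K$. We choose \eqref{eq:cover} for each of these pairs, and obtain finitely many good pairs $X_\lambda$. Since arcs lift, the spectra of $\sC$ are exactly the $\sigma(y)$, for $y$ a closed point of the special fibre of some $X_\lambda$.

Let $Y=\{x_1=0\}$ be an irreducible component of such a special fibre. It is smooth over $k$. Let $u:Z\hookrightarrow Y$ be the complement of the other components of the boundary divisor. For $e$ large, the inverse image of $\sC_m$ over $X_\lambda[x_1^{1/\ell^e}]$ extends to a locally constant sheaf across $Z$. Let $\sG_m$ be its restriction to $Z$. The $\sG_m$ define a smooth sheaf $\sG$ on $Z$, of the same rank as $\sC$ (compare \cite{WeII}, (1.7.8)). We call these finitely many sheaves the \emph{residual sheaves} of $\sC$.

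Let $y$ be a closed point of $Y$. Over the henselization of $Y$ at $y$, the sheaf $\sG$ is the restriction of $M_y$ to the subgroup
$$\Gamma'_y=\Z_\ell(1)^{c-1}\rtimes\Gal(\bar k/k(y))$$
of $\Gamma_y$ which fixes the chosen roots of $x_1$. So a direct summand $\sF$ of $\sG$ has a spectrum $\sigma(\sF,y)\subset\sigma(y)$ even when $y\notin Z$.

\begin{lem}\label{lem:finite}
Let $\sG=\bigoplus\sF_h$ be a decomposition of a residual sheaf into indecomposable sheaves, and let $y$ run through the closed points of $Y$.
\begin{itemize}
\item[(a)] For each $h$, the product of the elements of $\sigma(\sF_h,y)$ is independent of $y$, and the $\sigma(\sF_h,y)$ all lie in one coset of $\Omega$.
\item[(b)] Assume that these cosets are trivial, and fix $\nu$. There is a closed point $z\in Z$ such that, for each $h$, the Newton polygon of $\sigma(\sF_h,z)$ lies on or below those of all the $\sigma(\sF_h,y)$, and its consecutive slopes differ by at most $1$.
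\end{itemize}
\end{lem}

\begin{proof}
This is clear if $\dim Y=0$. Otherwise, let $y$ first run through $Z$ only. A power of $\det\sF_h$ comes from $\Spec k$ (\cite{WeII}, (1.3.4)). An indecomposable sheaf over a finite field has its spectra in one coset of $\Omega$ by Lafforgue's theorem (\cite{La}, VII.7 and VII.8, completed in \cite{DeFin}, \S1; see \cite{Dr}, Appendix B). This is (a). By \cite{DK}, Theorem 1.3.3, the set of those $z$ which satisfy (b) for a given $h$ is nonempty and meets every curve in an open subset. Any finite set of closed points of $Z$ lies on an irreducible curve, so one $z$ serves for all $h$.

Now let $y\notin Z$. The assertion on the determinant persists, for the same reason. Choose a smooth affine curve $C\subset Z$ having $y$ as a point at infinity. The inertia at this point acts unipotently on $\sF_h|C$, and the spectrum there is $\sigma(\sF_h,y)$.

We use the argument of \cite{DeInt}, 5.2.2. Let $\sF$ be smooth on $C$, with unipotent inertia at $y$, and let $\mu$ be any non-archimedean valuation of $\bar\Q$. Suppose that the spectra of $\sF$ on $C$ are algebraic with $\mu\ge\mu_0$, where $\mu_0$ is a value of $\mu$. We claim that the same holds at $y$. The eigenvalues of Frobenius $F$ on $H^0(\bar C,\sF)$ and on $H^2_c(\bar C,\sF)(1)$ occur in the stalks, so they satisfy the bound. After rescaling $\tau$ so that $\mu_0=0$, the right side of
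$$\det(1-\tau F,H^1_c(\bar C,\sF))=L(C,\sF,\tau)\,\det(1-\tau F,H^2_c(\bar C,\sF))$$
has algebraic, $\mu$-integral coefficients. So the bound holds on $H^1_c$. The sum of the inertia invariants at infinity is an extension of a subspace of $H^1_c$ by $H^0$, and \eqref{eq:N} proves the claim.

Twist $\sF_h$ so that its spectra on $Z$ lie in $\Omega$. The claim for $\sF_h$ and its dual shows that $\sigma(\sF_h,y)$ consists of algebraic classes which are units outside $p$. The irreducible constituents of $\sF_h|C$ are pure by \cite{La}, so \cite{WeII}, (1.8.4) gives the condition on complex absolute values. This proves (a). The claim for the exterior powers of $\sF_h$, with $\mu=\nu$, proves (b).
\end{proof}

The next lemma carries decompositions from $k$ to $K$.

\begin{lem}\label{lem:split}
Suppose given, for each family $\sigma$ which occurs as a spectrum of the smooth sheaf $\sC$, a partition $\sigma=\sigma'\sqcup\sigma''$. Assume that
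\begin{itemize}
\item[(1)] $\alpha'/\alpha''\notin\{q^{-1},1,q\}$ for $\alpha'\in\sigma'$ and $\alpha''\in\sigma''$;
\item[(2)] each residual sheaf is a direct sum $\sG'\oplus\sG''$ with $\sigma(\sG',y)=\sigma(y)'$ for all closed points $y\in Y$.
\end{itemize}
Then $\sC=\sC'\oplus\sC''$, with $\sC'$ and $\sC''$ smooth and $\sigma(\sC',v)=\sigma(v)'$ for all points $v$.
\end{lem}

\begin{proof}
For $v\in V(\bar K)$ there is a unique projector $e_v$ of the stalk $\sC_v$ which commutes with an open subgroup of the Galois group and whose image has spectrum $\sigma(v)'$. Indeed, pass to an open subgroup whose inertia acts unipotently, and take the spectral projector of a lifting of Frobenius attached to $\sigma(v)'$. By (1) it commutes with the logarithm of inertia. Two projectors as required commute with a common open subgroup. Since $\sigma(v)'$ and $\sigma(v)''$ are disjoint, both equal the spectral projector of a lifting of Frobenius in that subgroup. We have to show that the $e_v$ are the stalks of an endomorphism of $\sC$.

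Let $y$ be a closed point of the special fibre of $X_\lambda$. By (1) again, the spectral projector $e_y$ of $M_y$ attached to $\sigma(y)'$ commutes with the logarithms of the elements of $\Z_\ell(1)^c$, hence with $\Gamma_y$. It is an endomorphism of $\sC|U_y$, and by uniqueness its value at any arc $v$ with centre $y$ is $e_v$. If $y\in Y$, the projector of $\sG$ onto $\sG'$ gives a projector of $M_y$ which commutes with $\Gamma'_y$ and whose image has spectrum $\sigma(y)'$. As $\Gamma'_y$ contains a lifting of Frobenius, this projector is $e_y$.

There are finitely many residual sheaves. So, enlarging $O$, we find $d$ such that $\ell^d$ times each of their projectors is an endomorphism of $\sG_O$. Then all the $\ell^de_y$ and $\ell^de_v$ preserve the lattices. Fix $m$, put $\sE=\sEnd(\sC_m)$, and let $\epsilon_v\in\sE_v$ be the class of $\ell^de_v$.

Let $(X_1,U_1)$ be a pair over one of the pairs $(X,U)$ covering $V$. A section of $j_*\sE$ on $X_{1,k}$ has a germ in $\Gamma(U_{1,y},\sE)$ at each closed point $y$, hence a value at each arc. We say that $\epsilon$ is \emph{realized} on $X_1$ if some section has the value $\epsilon_v$ at every arc $v$.

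First, $\epsilon$ is realized on $X_\lambda$. The construction of $\sG$ gives a map
$$(j_*\sE)|Y\to u_*\sEnd(\sG_m).$$
On the stalks at a closed point, it is the inclusion of the invariants of $\Z_\ell(1)^c$ into those of $\Z_\ell(1)^{c-1}$. So it is injective. Consider the section of the target given by $\ell^d$ times the projector onto $\sG'$. Its germ at each closed point $y$ is $\ell^de_y$, which is invariant under $\Gamma_y$. It is therefore a section of $(j_*\sE)|Y$. The sections so obtained on the components $Y$ agree at the closed points of their intersections, and thus glue.

Second, on any $X_1$, a section is determined by its values at arcs. Indeed, the punctured spectrum of a noetherian local ring is Jacobson. So each connected component of $U_{1,y}$ contains a prime $\mathfrak p$ such that $\mathscr O^h_{X_1,y}/\mathfrak p$ has dimension $1$. This ring is $\pi$-adically separated and finite modulo $\pi$. Hence it is finite over $R$, and provides an arc through the component.

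Realization is clearly stable under pull-back. By uniqueness, it descends along open coverings. It also descends along a proper surjection $X_2\to X_1$. For, by descent on $U_1$, left exactness of $j_*$ and proper base change, the sections on $X_{1,k}$ are those sections on $X_{2,k}$ whose two pull-backs to $(X_2\times_{X_1}X_2)_k$ agree. A section which realizes $\epsilon$ has this property by uniqueness, and the descended section realizes $\epsilon$ because arcs lift.

So $\epsilon$ is realized successively on the $X'_\lambda$, on $X'$ and on $X$. As $X$ is proper over a $\pi$-adically complete ring,
$$\Gamma(X_k,j_*\sE)=\Gamma(X,j_*\sE)=\Gamma(U,\sE).$$
We obtain sections of the locally constant sheaf $\sE$ on the members of our covering of $V$, with stalks $\epsilon_v$. Having prescribed stalks, they glue and are compatible as $m$ varies. Their limit, divided by $\ell^d$, is the required projector.
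\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
We apply Lemma \ref{lem:split} three times. Fix a point $v_0$.

We first apply it to $\det\sC$, with $\sigma'=\sigma$ if $\sigma$ is the spectrum at $v_0$, and $\sigma'=\emptyset$ otherwise. Condition (1) is empty, and (2) holds by Lemma \ref{lem:finite} (a). The rank of a smooth sheaf on the connected $V$ is constant, so $\delta$ does not depend on $v$. It is the class of an $\ell$-adic unit, and after a constant twist we may assume $\delta=1$.

Next choose $\alpha_0\in\sigma(v_0)$, and put $\sigma'=\sigma\cap\alpha_0\Omega$. Condition (1) holds because $q\in\Omega$, and (2) holds by Lemma \ref{lem:finite} (a). As $\sC$ is indecomposable, $\sC'=\sC$. Taking the determinant gives $\alpha_0^r\in\Omega$. So $\alpha_0\in\Omega$, and all spectra consist of Weil classes.

Finally fix $\nu$. For each residual sheaf choose $z$ as in Lemma \ref{lem:finite} (b). Then $\Pi_{\sigma(z)}\le\Pi_{\sigma(y)}$ for all closed $y\in Y$. So the lower convex envelope $\Pi$ of all the $\Pi_{\sigma(v)}$ is that of finitely many of them. Let $\nu_a=\Pi(a)-\Pi(a-1)$ be its slopes, and suppose that
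$$\nu_{a+1}-\nu_a>1\qquad\text{for some }0<a<r.$$
Call a spectrum $\sigma$ \emph{extremal} if $\Pi_\sigma(a)=\Pi(a)$. As $\Pi$ has a vertex at $a$, there is an extremal spectrum. Since $\Pi_\sigma\ge\Pi$, the $a$ smallest slopes of an extremal $\sigma$ are $\le\nu_a$, and the others are $\ge\nu_{a+1}$. Let $\sigma'$ consist of the $a$ elements of smallest slope if $\sigma$ is extremal, and let $\sigma'=\emptyset$ otherwise. Then (1) holds.

We check (2). If no $\sigma(y)$ with $y\in Y$ is extremal, take $\sG'=0$. If one is, then $\Pi\le\Pi_{\sigma(z)}\le\Pi_{\sigma(y)}$ shows that $\sigma(z)$ is extremal too. Consecutive slopes of $\sF_h$ at $z$ differ by at most $1$. So they are either all $\le\nu_a$ or all $\ge\nu_{a+1}$. Let $\sG'$ be the sum of the $\sF_h$ of the first kind. It has rank $a$. Its determinant has slope $\Pi(a)$ at $z$, hence at every closed $y\in Y$ by Lemma \ref{lem:finite} (a). Thus $\sigma(\sG',y)$ consists of $a$ elements of $\sigma(y)$ whose slopes add up to $\Pi(a)\le\Pi_{\sigma(y)}(a)$. This forces $\sigma(y)$ to be extremal and $\sigma(\sG',y)=\sigma(y)'$.

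Lemma \ref{lem:split} now gives a direct summand of $\sC$ of rank $a$, a contradiction. So $\nu_{a+1}-\nu_a\le1$ for all $a$. As $\sum\nu_a=0$, we get $\nu_1\ge-\frac{r-1}2$ and $\nu_r\le\frac{r-1}2$. Each $\Pi_{\sigma(v)}$ lies on or above $\Pi$ and has the same end points, so its slopes lie between $\nu_1$ and $\nu_r$. This holds for every $\nu$, and Weil classes are units outside $p$. The integrality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Say that a sheaf has \emph{type} $\omega\in\Lambda/\Omega$ if all its spectra lie in $\omega$. We show that $\sC$ is a finite direct sum of sheaves of distinct types. There is no nonzero morphism between sheaves of distinct types. So the decomposition is unique and can be constructed locally, and we may assume that $V$ is an affine scheme of finite type over an affinoid algebra.

Let $u:U\hookrightarrow V$ be a dense affine open subset on which $\sC$ is smooth, and $\iota$ be the inclusion of the complement. The decomposition exists for $u^*\sC$ by (ii), and for $\iota^*\sC$ by noetherian induction. Now $\sC$ is the fibre product of $u_*u^*\sC$ and $\iota_*\iota^*\sC$ over $\iota_*\iota^*u_*u^*\sC$. It therefore suffices to show that if $\sL$ is smooth of type $\omega$ on $U$, then $u_*\sL$ has type $\omega$.

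Let $X$ be a projective closure of $V$, choose \eqref{eq:cover} for $(X,U)$ and $\sL$, and let $v\in V(\bar K)$. By proper base change, $(u_*\sL)_v$ injects into the product of the stalks of $j_*\sL$, formed on $X'$, at the $\bar K$-points above $v$. Finitely many of these points suffice. Each extends to an $\bar R$-point of some $X'_\lambda$, and the corresponding map factors through the stalk of $j_*\sL$ at its image in $X_\lambda$. Let $y$ be the centre of this image. By \eqref{eq:local} and left exactness of $j_*$, the spectrum of the last stalk is contained in $\sigma(y)$. This is a spectrum of $\sL$, so it lies in $\omega$.

After a constant twist, each summand of $\sC$ has its spectra in $\Omega$. By (ii), applied on the finitely many strata on which it is smooth, one power of $q$ makes all of them integral. The last assertion holds because Weil classes are units over $\Z[\frac1p]$.
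\end{proof}

Together, (i) and (ii) give a form of the theorem of Deligne and Esnault in which only finitely many determinants have to be checked.

\begin{cor}\label{cor:rel}
Let $f:V\to W$ be a separated morphism of $K$-schemes of finite type. Let $\sC$ be an $\ell$-adic sheaf on $V$ which is smooth of rank $\le r$ on the strata of a finite stratification with connected strata. Assume that each indecomposable summand of the restriction of $\sC$ to a stratum has $T$-integral determinant at one point. This is so, for example, if $\sC$ is $T$-integral at one point of each stratum.

Let $w$ be a closed point of $W$, with Frobenius lifting $\Phi_w$ and finite residue field $\kappa(w)$, and put $n=\dim f^{-1}(w)$. Then the eigenvalues of
$$|\kappa(w)|^{\frac{r-1}2}\,\Phi_w\quad\text{and}\quad|\kappa(w)|^{\frac{r-1}2+n-i}\,\Phi_w$$
on $(R^if_!\sC)_{\bar w}$ are integral over $\Z[T^{-1}]$. If $p\in T$, the sheaves $R^if_!\sC$ are $T$-integral.
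\end{cor}

\begin{proof}
By Theorem \ref{thm:main} (ii), $\sC$ has level $[-\frac{r-1}2,\infty]$. Apply base change, and (i) to the fibre over $w$.
\end{proof}

Over a number field, the results over finite fields control Frobenius at the places where the variety, the sheaf and the point all have good reduction. Theorem \ref{thm:main} reaches the other places prime to $\ell$.

\begin{cor}\label{cor:global}
Let $V$ be a geometrically connected variety over a number field $L$. Let $\sC$ be a smooth sheaf of rank $r$ on $V$ which is geometrically indecomposable and has determinant of finite order. Let $v$ be a closed point, and $\mathfrak p$ be any finite place of $L(v)$ prime to $\ell$. Then the eigenvalues on $\sC_{\bar v}$ of a lifting of Frobenius at $\mathfrak p$ represent Weil classes, and become algebraic integers when multiplied by $(N\mathfrak p)^{\frac{r-1}2}$.
\end{cor}

\begin{proof}
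Let $K$ be the completion of $L(v)$ at $\mathfrak p$. The geometric monodromy group does not change when we pass to $V_K$, so $\sC$ stays indecomposable. Apply Theorem \ref{thm:main} (ii), with $\delta=1$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The bounds in (i) are attained by the constant sheaf on powers of a Tate curve, as noted in \cite{LZ}. The exponent $\frac{r-1}2$ cannot be lowered either, on stalks or on cohomology. Let $\sH$ be the first cohomology of the family of elliptic curves $y^2+xy=x^3+\tau$ over $V=\{\tau(1+432\tau)\neq0\}$. Its $j$-invariant is nonconstant in every characteristic. So the geometric monodromy is open in ${\rm SL}_2(\Z_\ell)$, and $\sC={\rm Sym}^{r-1}\sH$ is geometrically irreducible, with $\delta=q^{\frac{r-1}2}$.

For $0<|\tau|<1$ the fibre is a Tate curve with parameter $Q(\tau)\in-\tau+\tau^2\Z[[\tau]]$, and the spectrum of $\sC$ is $1,q,\dots,q^{r-1}$. For $r\ge2$, the group $H^1_c(\bar V,\sC)$ contains the inertia invariants at $\tau=0$, on which $\Phi$ acts trivially. On the product of $V$ with $n-1$ Tate curves we thus find the eigenvalue $\delta\,q^{\max(0,i-n)-\frac{r-1}2}$ in $H^i_c$, for every $0<i<2n$.
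\end{rmk}

\begin{rmk}\label{rmk:purity}
It is natural to ask whether all of Deligne's conjecture \cite{WeII}, (1.2.10) holds over $K$. Theorem \ref{thm:main} gives the parts on non-archimedean absolute values. We prove nothing on a common field of coefficients or on companions. Purity is false, even in the sense of the monodromy filtration, and even for geometrically irreducible sheaves on curves. (A different failure of monodromy purity is found in \cite{LZ}, \S4.)

Indeed, on $0<|\tau|<1$ the sheaf $\sH$ above is the extension of $\Ql(-1)$ by $\Ql$ with Kummer class $Q(\tau)$. On $|\pi|<|\tau|<1$ the function $\tau/(\tau-\pi)$ has a compatible system of $\ell$-power roots. So we can glue $\sH$, over $|\tau|>|\pi|$, to the extension with Kummer class $Q(\tau)\tau/(\tau-\pi)$, over $|\tau|<1$, $\tau\ne0,\pi$. The resulting finite \'etale coverings extend to finite coverings of the analytic projective line, hence are algebraic. We get a smooth sheaf on $V\setminus\{\pi\}$ with determinant $\Ql(-1)$.

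This sheaf is geometrically irreducible, because over $|\tau|=|1+432\tau|=1$ it lifts the geometrically irreducible sheaf defined by the same family over $k$. But at $\tau=\pi+\pi^2$ its Kummer class is that of a unit. The stalk at this point is unramified, with Frobenius eigenvalues $1$ and $q$, so it is not pure.
\end{rmk}

\end{document}
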